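\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\wh}{\widehat}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sawyer type conditions for all exponents]{Sawyer type conditions for Haar multipliers and other well localized operators: the full range of exponents}
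\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that testing on single cubes characterizes the two weight $L^p\to L^q$ estimates of well localized operators exactly when $p<q$ or $p=q=2$, and we find the optimal growth of the constant. For $p=q\ne2$ it is enough to replace cubes by their subsets in one of the two conditions. Testing on families of subsets covers the remaining range $q<p$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is about the two weight estimate
\begin{equation}\label{main}
\|T(fu)\|_{L^q(v)}\le C\|f\|_{L^p(u)},\qquad 1<p,q<\infty,
\end{equation}
for dyadic models of singular integrals. We ask how few functions one has to test in order to verify it.

The basic example is the \emph{Haar multiplier}
$$
T^\alpha f=\sum_I\alpha_I(f,h_I)h_I,\qquad h_I=|I|^{-1/2}(\chi_{I_+}-\chi_{I_-}),
$$
where $I$ runs over the dyadic intervals and $I_\pm$ are the halves of $I$. Nazarov, Treil and Volberg \cite{NTV} proved that for $p=q=2$ the estimate \eqref{main} is equivalent to the \emph{Sawyer type conditions}: one tests the operator and its adjoint on indicators of dyadic cubes. Their theorem covers all band operators and the wider class of well localized operators.

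For positive dyadic operators such conditions work whenever $p\le q$ \cite{LSU1}. For Haar multipliers they fail when $p=q\ne2$, by an unpublished example of Nazarov described in \cite{V1}. This led Vuorinen \cite{V1} to the \emph{quadratic} testing conditions, which involve $\ell^2$ sums over arbitrary families of cubes, and which characterize the boundedness of well localized operators for all $p,q$. Quadratic testing has recently been shown to work for the Hilbert and Riesz transforms in $L^p$ as well \cite{LSSW}. It reduces to Sawyer type testing if $p\le2\le q$, while outside this range even the quadratic Muckenhoupt condition is stronger than the ordinary one \cite{V2}. As far as we know, $p\le 2\le q$ was the only range where the theorem of \cite{NTV} was known to hold.

It turns out that it holds for \emph{all} $p<q$, and this completes the list of exponents for which it is true. We also find the optimal growth of the constant, in the dimension $N$ and the radius $r$ of the operator, and as $q-p\to0$. For example, in the $L^2$ theorem for well localized operators the best constant is of order $2^{N(r+1)/2}$.

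For $p=q\ne2$ we show that quadratic testing is again not needed. It suffices to test, in \emph{one} of the two conditions, on indicators of subsets of a cube. Conditions of this kind were used by Lacey, Sawyer and Uriarte-Tuero \cite{LSU2} for maximal truncations; their strong type characterization assumes that one of the measures is doubling. For paraproducts, Lai and Treil \cite{LT} found a scalar characterization in terms of an auxiliary operator on $L^{p/2}$. Our results hold for all well localized operators and all measures.

\section{Two weight estimates of band operators: definitions and main results}

\subsection{Main definitions}
A cube always means a cube of the standard dyadic lattice in $\R^N$. We write $\ell(Q)$ for its side length and $Q^{(k)}$ for its ancestor of side $2^k\ell(Q)$. A \emph{simple set} is a finite union of cubes, and a \emph{step function} is a finite linear combination of indicators of cubes. Scalars are real; the complex case follows by separating real and imaginary parts. As usual, $1/p+1/p'=1$.

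A Haar function $h_Q$ is supported on $Q$, is constant on the children of $Q$, and has zero integral. Joining each cube to its children by edges of length one defines the tree distance between cubes.

\begin{dfn}[\cite{NTV}]
A bounded operator $T$ in $L^2(\R^N)$ is a \emph{band operator} of radius $r$ if $(Th_Q,h_R)=0$ whenever the tree distance between $Q$ and $R$ exceeds $r$.
\end{dfn}

Haar multipliers with bounded coefficients have radius $0$.

\subsection{Two weight estimates}
Let $u,v\ge0$ be locally integrable. We understand \eqref{main} as an estimate of the form $(T(fu),gv)$ on step functions. If $u,v$ are not in $L^2_{\rm loc}$, this form means $\lim_n(T(fu_n),gv_n)$, where $u_n=\min\{u,n\}$, $v_n=\min\{v,n\}$, and the limit is assumed to exist.

\begin{thm}\label{tb1}
Let $T$ be a band operator, and let $1<p<q<\infty$ or $p=q=2$. Then \eqref{main} holds if and only if for all cubes $Q$
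\begin{align}
\|T(\chi_Qu)\|_{L^q(v)}&\le C\Bigl(\int_Qu\Bigr)^{1/p},\label{S1}\\
\|T^*(\chi_Qv)\|_{L^{p'}(u)}&\le C\Bigl(\int_Qv\Bigr)^{1/q'}.\label{S2}
\end{align}
For every other pair $p,q\in(1,\infty)$ there are locally bounded weights on $\R$ and a Haar multiplier with $|\alpha_I|\le1$ for which \eqref{S1} and \eqref{S2} hold, but \eqref{main} fails.
\end{thm}

On the rest of the diagonal only one condition has to be changed.

\begin{thm}\label{tb2}
Let $T$ be a band operator and $2<p=q<\infty$. Then \eqref{main} holds if and only if \eqref{S1} holds and
$$
\|T^*(\chi_Ev)\|_{L^{p'}(u)}\le C\Bigl(\int_Qv\Bigr)^{1/p'}
$$
for all cubes $Q$ and all simple sets $E\subset Q$. For $1<p=q<2$ the same is true with the sets $E$ used in \eqref{S1} instead of \eqref{S2}.
\end{thm}

\section{Well localized operators for general measures}

\subsection{Formal definition}
Let $\mu,\nu$ be Radon measures on $\R^N$. An operator $T$ acting formally from $L^p(\mu)$ to $L^q(\nu)$ is a bilinear form $\La Tf,g\Ra_\nu=\La f,T^*g\Ra_\mu$ on step functions, where $f$ is taken modulo $\mu$-null functions and $g$ modulo $\nu$-null functions. The norms $\|Tf\|_{L^q(\nu)}$, $\|T^*g\|_{L^{p'}(\mu)}$ and $\|T\|=\|T\|_{L^p(\mu)\to L^q(\nu)}$ are defined by duality with step functions. If $\|Tf\|_{L^q(\nu)}<\infty$, then $Tf$ is a function in $L^q(\nu)$.

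The weighted Haar functions $h_Q^\mu$ are defined like $h_Q$, with the requirement $\int h^\mu_Q\,d\mu=0$.

\begin{dfn}\label{dwl}
The operator $T$ is \emph{well localized} with radius $r\ge0$ if all functions $Th_Q^\mu$ and $T^*h_Q^\nu$ are supported on $Q^{(r)}$. That is,
$$
\La Th_Q^\mu,\chi_S\Ra_\nu=\La T\chi_S,h_Q^\nu\Ra_\nu=0\quad\text{for all cubes $S$ disjoint from }Q^{(r)}.
$$
\end{dfn}

Expanding in Haar functions, we see that $Tf$ is supported on $Q^{(r)}$ for every step function $f$ supported on $Q$ with $\int f\,d\mu=0$. The same holds for $T^*$.

\begin{rem}
A formulation through supports is also used in \cite{Be}. Definition \ref{dwl} is equivalent, with the same $r$, to the definition of \cite{NTV} as corrected in \cite{V1} (see also \cite{BCTW}). The latter requires, for $T$ and likewise for $T^*$, that $\La T\chi_S,h_R^\nu\Ra_\nu=0$ if
\begin{enumerate}
\item[(a)] $\ell(R)\le2\ell(S)$ and $R\not\subset S^{(r+1)}$, or
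\item[(b)] $\ell(R)\le2^{-r}\ell(S)$ and $R\not\subset S$.
\end{enumerate}
Both (a) and (b) force $S\cap R^{(r)}=\varnothing$. Conversely, let $S\cap R^{(r)}=\varnothing$. Then $\chi_S$ is a linear combination of indicators of cubes $S'$ of side $\ell(R)/2$ disjoint from $R^{(r)}$, and of functions $h_Q^\mu$ with $Q$ inside such cubes. The indicators contribute nothing to $\La T\chi_S,h_R^\nu\Ra_\nu$ by (a). The Haar functions contribute nothing by (a) for $T^*$, applied to the children of $R$.
\end{rem}

\subsection{From band operators to well localized operators}\label{sband}
Let $T$ be a band operator of radius $r$, and let $d\mu=u\,dx$, $d\nu=v\,dx$. A function $\phi\in L^2$ supported on $Q$ with $\int\phi\,dx=0$ is a sum of Haar functions on subcubes of $Q$. All cubes within tree distance $r$ of these subcubes lie in $Q^{(r)}$, so $T\phi$ is supported on $Q^{(r)}$.

If $\mu(Q)>0$, apply this to $\phi=(h_Q^\mu-c_n\chi_Q)u_n$, with $c_n$ chosen so that $\int\phi\,dx=0$. Since $c_n\to0$, we get $(T(h_Q^\mu u),\chi_Sv)=0$ for $S$ disjoint from $Q^{(r)}$. For $\mu(Q)=0$ this is trivial, and $T^*$ is treated in the same way. So $f\mapsto T(fu)$ is well localized with radius $r$.

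\subsection{Sawyer type results for well localized operators}
From now on $T$ is well localized with radius $r$. Let $\fS$ and $\fS^*$ be the best constants in
$$
\|T\chi_E\|_{L^q(\nu)}\le\fS\,\mu(Q)^{1/p},\qquad
\|T^*\chi_E\|_{L^{p'}(\mu)}\le\fS^*\nu(Q)^{1/q'},
$$
over all cubes $Q$ and simple sets $E\subset Q$. Let $\fT$ and $\fT^*$ be the best constants when only $E=Q$ is allowed. All four are at most $\|T\|$. Put
$$
\delta=\frac1p-\frac1q,\qquad
\Lambda=\begin{cases}2^{N(r+1)},&q=p',\\ (r+1)2^{N(r+1)},&q\ne p'.\end{cases}
$$

\begin{thm}\label{t1}
Let $1<p<q<\infty$ or $p=q=2$. Then, with the convention $0^0=1$,
$$
\|T\|\le C\,\Lambda^{\min\{1/p',\,1/q\}}\,\delta^{-|1/p-1/2|}\,(\fT+\fT^*).
$$
The constant $C$ depends only on $p,q$, and stays bounded when they vary in a compact subset of $(1,\infty)$.
\end{thm}

\begin{thm}\label{t2}
If $2<p=q<\infty$, then $\|T\|\le C_p(\fT+\Lambda^{1/p}\fS^*)$. If $1<p=q<2$, then $\|T\|\le C_p(\Lambda^{1/p'}\fS+\fT^*)$.
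\end{thm}

A weak type bound for $T$ gives $\int_Q|Tf|\,d\nu\le C\nu(Q)^{1/q'}\|f\|_{L^p(\mu)}$, and hence $\fS^*<\infty$. So the two theorems imply the following.

\begin{cor}
Let $1<p\le q<\infty$. Then $T:L^p(\mu)\to L^q(\nu)$ is bounded if and only if both $T:L^p(\mu)\to L^{q,\infty}(\nu)$ and $T^*:L^{q'}(\nu)\to L^{p',\infty}(\mu)$ are bounded.
\end{cor}

For $q<p$ one has to test on families, as is already the case for positive operators \cite{HHL}. Let $\fM$ be the best constant in
\begin{equation}\label{M}
\Bigl\|\max_i a_i|T\chi_{E_i}|\Bigr\|_{L^q(\nu)}\le\fM\Bigl\|\sum_ia_i\chi_{Q_i}\Bigr\|_{L^p(\mu)},
\end{equation}
over finite families of numbers $a_i\ge0$, cubes $Q_i$ and simple sets $E_i\subset Q_i$. Let $\fM^*$ be the same constant for $T^*:L^{q'}(\nu)\to L^{p'}(\mu)$. If $p\le q$, then $\fM=\fS$, because the left side of \eqref{M} is at most $\fS(\sum a_i^p\mu(Q_i))^{1/p}$.

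\begin{thm}\label{t3}
For all $1<p,q<\infty$,
$$
\max\{\fM,\fM^*\}\le\|T\|\le C(p,q,N,r)(\fM+\fM^*).
$$
\end{thm}

The last theorem describes in what sense these results are sharp. Let $K=K(p,q,N,r)$ be the best constant in $\|T\|\le K(\fT+\fT^*)$, over all measures on $\R^N$ and all well localized operators of radius $r$.

\begin{thm}\label{t4}
\begin{enumerate}
\item For fixed $p,q$ as in Theorem \ref{t1}, $K$ is comparable to $\Lambda^{\min\{1/p',1/q\}}$, uniformly in $N$ and $r$. The powers of $\Lambda$ in Theorem \ref{t2} are also of optimal order.
\item For fixed $N,r$, and for $p<q$ in a compact subset of $(1,\infty)$, $K$ is comparable to $\delta^{-|1/p-1/2|}$.
\item If $p=q\ne2$ or $q<p$, then $K=\infty$. Moreover, for $p=q>2$ there is an unbounded operator with $\fS+\fT^*<\infty$, and for $q<p$ there is one with $\fS+\fS^*<\infty$.
\end{enumerate}
\end{thm}

Thus each of the two factors in Theorem \ref{t1} is optimal. We do not claim that their product is optimal when $r\to\infty$ and $\delta\to0$ together. In $L^2$, polynomial dependence on $r$ is possible if one enlarges the class of test functions \cite{BCTW}; statement (1) shows that it is impossible for cubes.

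By Section \ref{sband}, Theorems \ref{tb1} and \ref{tb2} follow from Theorems \ref{t1} and \ref{t2} and the examples of Sections \ref{ex1} and \ref{ex2}.

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

Put $b=2^N$. The constants in $\lesssim$ and $\asymp$ depend only on the exponents, locally uniformly. We assume that the relevant testing constants are finite.

We omit the measure from norms, averages and martingale differences. It is $\mu$ for the arguments of $T$ and the values of $T^*$, and it is $\nu$ for the values of $T$ and the arguments of $T^*$.

\subsection{Martingale difference decomposition}\label{smd}
Let $\La w\Ra_Q$ be the average of $w$ over $Q$ (zero if $Q$ is a null set), and let
$$
\Delta_Qw=\sum_{Q':\,Q'^{(1)}=Q}\La w\Ra_{Q'}\chi_{Q'}-\La w\Ra_Q\chi_Q,\qquad
\Delta_\cA=\sum_{Q\in\cA}\Delta_Q .
$$
If $\phi$ is a linear combination of indicators of $n$ disjoint cubes, then by H\"older's inequality
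\begin{equation}\label{elem}
\|T\phi\|_q\le n^{1/p'}\fT\|\phi\|_p,\qquad \|T^*\phi\|_{p'}\le n^{1/q}\fT^*\|\phi\|_{q'}.
\end{equation}

We first reduce to one cube. Cover the supports of step functions $f,g$ by equal cubes $Q_1,\dots,Q_b$ with a vertex at the origin, one in each orthant. Write $g=g^0+\sum_ig_i$, where $g^0=\sum_i\La g\Ra_{Q_i}\chi_{Q_i}$ and $g_i=(g-g^0)\chi_{Q_i}$. By \eqref{elem},
$$
|\La Tf,g^0\Ra_\nu|\le b^{1/q}\fT^*\|f\|_p\|g\|_{q'}.
$$
The function $T^*g_i$ is supported in the orthant of $Q_i$, so $\La Tf,g_i\Ra_\nu=\La T(f\chi_{Q_i}),g_i\Ra_\nu$. Finally, $\sum_i\|f\chi_{Q_i}\|_p\|g\chi_{Q_i}\|_{q'}\le\|f\|_p\|g\|_{q'}$ if $p\le q$, and for $q<p$ we lose at most a factor $b$.

So fix a cube $Q_0$, and let $\cD_0$ consist of $Q_0$ and finitely many full generations of its descendants. In the rest of this section all cubes are in $\cD_0$, and all functions are supported on $Q_0$ and constant on the smallest cubes. We restrict the form of $T$ to such functions. This replaces $Tf$ by its averages over the smallest cubes and does not increase the testing constants. It remains to estimate, independently of $\cD_0$, the operator
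$$
T_0f=\sum_R\Delta_RTf=Tf-\La Tf\Ra_{Q_0}\chi_{Q_0}.
$$

Put $\wh R=R^{(r)}\cap Q_0$. A given cube equals $\wh R$ for at most $2b^r$ cubes $R$. The cubes containing $\wh R$ are exactly the cubes $\wh{R'}$ with $R'\supset R$. Definition \ref{dwl} gives
\begin{equation}\label{loc}
\Delta_RTf=\Delta_RT(f\chi_{\wh R}),\qquad \operatorname{supp}T\Delta_Qf\subset\wh Q,
\end{equation}
and the same for $T^*$.

We use two classical theorems, valid for any measure and $1<s<\infty$. The first is Burkholder's inequality \cite{Bu}:
\begin{equation}\label{burk}
\Bigl\|\sum_Qc_Q\Delta_Qw\Bigr\|_s\le(\max\{s,s'\}-1)\sup_Q|c_Q|\,\|w\|_s.
\end{equation}
Let $w_i=\Delta_{\cA_i}w$. If the families $\cA_i$ are disjoint, then \eqref{burk} and the inequalities of Khintchine and Minkowski give
\begin{equation}\label{type}
\Bigl\|\sum_iw_i\Bigr\|_s\asymp\Bigl\|\Bigl(\sum_iw_i^2\Bigr)^{1/2}\Bigr\|_s\le\Bigl(\sum_i\|w_i\|_s^t\Bigr)^{1/t},\quad 1\le t\le\min\{s,2\}.
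\end{equation}
If instead each cube belongs to at most $m$ of the families $\cA_i$, then
\begin{equation}\label{cotype}
\sum_i\|w_i\|_s^t\lesssim m\|w\|_s^t,\qquad t\ge\max\{s,2\}.
\end{equation}
Indeed, let $\sigma=(\sum_Q|\Delta_Qw|^2)^{1/2}$, and let $\sigma_i$ be the same function for $w_i$. Then $\sigma_i\le\sigma$ and $\sum\sigma_i^2\le m\sigma^2$, so $\sum\sigma_i^t\le m\sigma^t$. By Minkowski's inequality $\sum\|\sigma_i\|_s^t\le\|(\sum\sigma_i^t)^{1/t}\|_s^t\le m\|\sigma\|_s^t$, and the first part of \eqref{type} gives \eqref{cotype}.

The second is the Carleson Embedding Theorem (see, e.g., \cite{LT}): if $a_Q\ge0$ and $\sum_{Q\subset P}a_Q\le A\mu(P)$ for all cubes $P$, then
$$
\sum_Qa_Q\La|w|\Ra_Q^s\le(s')^sA\|w\|_s^s .
$$

A \emph{stopping family} is any $\cS\subset\cD_0$ containing $Q_0$. The $\cS$-children of $S\in\cS$ are the maximal cubes of $\cS$ strictly inside $S$. Let $\pi_\cS Q$ be the smallest cube of $\cS$ containing $Q$, and put
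$$
\cC(S)=\{Q:\pi_\cS Q=S\},\qquad P_S=\Delta_{\cC(S)}.
$$
The function $P_Sw$ is obtained from $(w-\La w\Ra_S)\chi_S$ by averaging over the $\cS$-children of $S$.

The family $\cS$ is \emph{sparse} if the $\cS$-children of each $S$ carry at most half of its measure. In this case the Carleson Embedding Theorem and duality give
\begin{equation}\label{sparse}
\sum_{S\in\cS}\La|w|\Ra_S^s\mu(S)\lesssim\|w\|_s^s,\qquad
\Bigl\|\sum_{S\in\cS}c_S\chi_S\Bigr\|_s^s\lesssim\sum_{S\in\cS}|c_S|^s\mu(S).
\end{equation}
The \emph{principal cubes} of $w$ form the stopping family $\cF$ in which the children of $F$ are the maximal $Q\subset F$ with $\La|w|\Ra_Q>2\La|w|\Ra_F$. This family is sparse, and $\La|w|\Ra_Q\le2\La|w|\Ra_{\pi_\cF Q}$ for all $Q$.

\subsection{Paraproducts}
As in \cite{NTV}, we split the operator into two paraproducts and a part near the diagonal. Put
$$
\Pi f=\sum_R\La f\Ra_{\wh R}\,\Delta_RT\chi_{\wh R},\qquad
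\Pi'g=\sum_Q\La g\Ra_{\wh Q}\,\Delta_QT^*\chi_{\wh Q},
$$
$$
Df=\sum_R\Delta_RT\Delta_{\cN(R)}f,\qquad \cN(R)=\{Q:\ Q\subset\wh R,\ R\subset\wh Q\}.
$$
By \eqref{loc}, the indicators in $\Pi$ and $\Pi'$ may be replaced by those of any larger cubes.

\begin{lm}\label{ldec}
$T_0=\Pi+D+U$, where $\|U\|\le2\|\Pi'\|_{L^{q'}(\nu)\to L^{p'}(\mu)}$.
\end{lm}

\begin{proof}
Substitute $f\chi_{\wh R}=\La f\Ra_{\wh R}\chi_{\wh R}+\sum_{Q\subset\wh R}\Delta_Qf$ in \eqref{loc}. We see that $U=T_0-\Pi-D$ is the sum of the operators $\Delta_RT\Delta_Q$ with $Q\subset\wh R$ and $R\not\subset\wh Q$. Those with $R\cap\wh Q=\varnothing$ vanish, which leaves exactly the pairs with $\wh Q\subsetneq R$.

Let $\tilde g=g-\La g\Ra_{Q_0}\chi_{Q_0}$. On $\wh Q$ we have $\sum_{R\supsetneq\wh Q}\Delta_Rg=\La\tilde g\Ra_{\wh Q}$. Therefore
$$
\La Uf,g\Ra_\nu=\sum_Q\La\tilde g\Ra_{\wh Q}\La T\Delta_Qf,\chi_{\wh Q}\Ra_\nu=\La f,\Pi'\tilde g\Ra_\mu.\qedhere
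$$
\end{proof}

Let us count the cubes $R$ for which $\cN(R)$ contains a given $Q$. Since $R\subset\wh Q$, at most $2b^r$ of them have $\ell(R)\ge\ell(Q)$. The others satisfy $Q\subset\wh R\subset\wh Q$, which leaves at most $r+1$ choices of $\wh R$. Hence
\begin{equation}\label{count}
\#\{R:Q\in\cN(R)\}\le4(r+1)b^r.
\end{equation}
Applying \eqref{elem} to $T^*\Delta_Rg$, we get $\|\Delta_RT\phi\|_q\le2b^{1/q}\fT^*\|\phi\|_p$. So \eqref{burk}, \eqref{cotype} and \eqref{count} give, for $t=\max\{p,2\}$ and some $A\lesssim b^{1/q}\fT^*\|f\|_p$,
\begin{equation}\label{diag}
\|\Delta_RDf\|_q\le A,\qquad\sum_R\|\Delta_RDf\|_q^t\le(r+1)b^rA^t.
\end{equation}

\subsection{Sums of martingale blocks}
For $q>2$, inequality \eqref{type} adds martingale blocks in $\ell^2$. The main point of the proof is that the blocks $P_Sw$ can be added in $\ell^t$ for every $t<q$. For single Haar functions the next lemma is the known democracy property of Haar systems \cite{Te}, \cite{Ka}.

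\begin{lm}\label{ldem}
Let $q\ge2$, let $\cS$ be a stopping family, and let $\cS'\subset\cS$. If $\|P_Sw\|_{L^q(\nu)}\le1$ for all $S\in\cS'$, then
$$
\Bigl\|\sum_{S\in\cS'}P_Sw\Bigr\|_{L^q(\nu)}\lesssim(\#\cS')^{1/q}.
$$
\end{lm}

\begin{proof}
Discard the null cubes and write $w_S=P_Sw$. Fix $S\in\cS'$. Let $S=S_0\subsetneq S_1\subsetneq\cdots$ be the cubes of $\cS'$ containing $S$, and let $\nu_j=\nu(S_j)$.

For $j\ge1$ the function $w_{S_j}$ equals a constant $c_j$ on $S_{j-1}$, so $|c_j|\le\nu_{j-1}^{-1/q}$. Since $w_{S_j}$ has zero integral, we also have
$$
|c_j|\nu_{j-1}=\Bigl|\int_{S_j\setminus S_{j-1}}w_{S_j}\,d\nu\Bigr|\le(\nu_j-\nu_{j-1})^{1/q'}.
$$
As $2/q'\ge1$, these two bounds give
$$
c_j^2\le\nu_{j-1}^{-2/q}\min\Bigl\{1,\frac{\nu_j}{\nu_{j-1}}-1\Bigr\}\lesssim\nu_{j-1}^{-2/q}-\nu_j^{-2/q}.
$$
Here we used $1-(1+x)^{-2/q}\ge(1-2^{-2/q})\min\{1,x\}$, which holds for $x\ge0$ by concavity and monotonicity. Summing, we get $\sum_jc_j^2\lesssim\nu(S)^{-2/q}$. So the function $V_S=\chi_S\sum_{j\ge0}w_{S_j}^2$ satisfies $\|V_S\|_{q/2}\lesssim1$.

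For $\tau\ge1$ and $a_k\ge0$ we have $(\sum a_k)^\tau\le\tau\sum_ka_k(a_1+\dots+a_k)^{\tau-1}$. The cubes containing a given point are nested, so
$$
\Bigl(\sum_{S\in\cS'}w_S^2\Bigr)^{q/2}\le\frac q2\sum_{S\in\cS'}w_S^2V_S^{q/2-1}.
$$
By H\"older's inequality each term on the right has integral $\lesssim1$. The first part of \eqref{type} finishes the proof.
\end{proof}

\begin{lm}\label{lkey}
Let $2\le t<q$ or $t=q=2$. Let $\cS$ be a stopping family and $\int w\,d\nu=0$. If $\|P_Sw\|_q\le A$ for all $S\in\cS$, and $\sum_S\|P_Sw\|_q^t\le mA^t$, then
$$
\|w\|_q\lesssim\gamma\,m^{1/q}A,\qquad\gamma:=(1-t/q)^{-(1/2-1/q)}.
$$
\end{lm}

\begin{proof}
For $q=2$ this is orthogonality. Let $q>2$ and $\theta=1-t/q$. For $k\ge0$, let the $k$th group consist of the cubes $S$ with $2^{-k-1}A<\|P_Sw\|_q\le2^{-k}A$, and let $n_k$ be their number. The numbers $y_k=2^{-kt}n_k$ satisfy $\sum y_k\le2^tm$.

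Use Lemma \ref{ldem} within each group, and \eqref{type} with exponent $2$ between the groups. With H\"older's inequality this gives
\begin{align*}
\|w\|_q^2&\lesssim A^2\sum_k2^{-2k}n_k^{2/q}=A^2\sum_ky_k^{2/q}2^{-2k\theta}\\
&\le A^2\Bigl(\sum_ky_k\Bigr)^{2/q}\Bigl(\sum_k2^{-2k\theta q/(q-2)}\Bigr)^{1-2/q}
\lesssim A^2m^{2/q}\theta^{-(1-2/q)}.\qedhere
\end{align*}
\end{proof}

We use this lemma with $t=\max\{p,2\}$, for $p,q$ as in Theorem \ref{t1} and $q\ge2$. Then
\begin{equation}\label{gamma}
\gamma\le2\,\delta^{-|1/p-1/2|}.
\end{equation}
Indeed, $x^{-x}\le2$ on $[0,1]$, so $\gamma\le2$ if $p\le2$. If $p>2$, then $1-t/q=p\delta\ge\delta$ and $1/2-1/q=(1/2-1/p)+\delta$.

\subsection{Boundedness of the paraproducts}

\begin{lm}\label{lpar}
If $q\ge\max\{p,2\}$, then $\|\Pi'\|\lesssim\fT^*$. If in addition $p<q$ or $p=q=2$, then $\|\Pi\|\lesssim\gamma\,b^{r/q}\fT$.
\end{lm}

\begin{proof}
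Let $\cG$ be the principal cubes of $g$. Then $\Pi'g=\sum_{G\in\cG}w_G$, where
$$
w_G=\sum_{Q:\,\pi_\cG\wh Q=G}\La g\Ra_{\wh Q}\,\Delta_QT^*\chi_G .
$$
By \eqref{burk}, $\|w_G\|_{p'}\lesssim\fT^*\La|g|\Ra_G\nu(G)^{1/q'}$. Since $q'\le\min\{p',2\}$, the first claim follows from \eqref{type} with exponent $q'$ and from \eqref{sparse}.

Now let $\cF$ be the principal cubes of $f$, and consider the stopping family $\cS=\{S:\wh S\in\cF\}$. If $\pi_\cS R=S$, then $\pi_\cF\wh R=\wh S$. So by \eqref{burk}
$$
\|P_S\Pi f\|_q=\Bigl\|\sum_{R\in\cC(S)}\La f\Ra_{\wh R}\,\Delta_RT\chi_{\wh S}\Bigr\|_q\lesssim\fT\La|f|\Ra_{\wh S}\,\mu(\wh S)^{1/p}.
$$
Each $F\in\cF$ occurs as $\wh S$ at most $2b^r$ times, and $t\ge p$. By \eqref{sparse}, Lemma \ref{lkey} applies to $\Pi f$ with $m=2b^r$ and $A\lesssim\fT\|f\|_p$.
\end{proof}

\subsection{Why $T$ is bounded: testing on cubes}
Let us prove Theorem \ref{t1}. Passing to the adjoint replaces $(p,q)$ by $(q',p')$. This preserves $\delta$, $\Lambda$ and $\min\{1/p',1/q\}$, and changes $\delta^{-|1/p-1/2|}$ by a factor at most $\delta^{-\delta}\le2$. So we may assume that $q\ge p'$. Then $q\ge2$, and the minimum is $1/q$.

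By \eqref{diag} and Lemma \ref{lkey} with $\cS=\cD_0$,
$$
\|D\|\lesssim\gamma\bigl((r+1)b^{r+1}\bigr)^{1/q}\fT^*.
$$
Together with Lemmas \ref{ldec} and \ref{lpar} and with \eqref{gamma}, this proves the theorem for $q\ne p'$.

Let $q=p'$, so that $p\le2\le q$. We have to remove the factor $r+1$. The terms $\Delta_RT\Delta_Q$ of $D$ with $\ell(R)\ge\ell(Q)$ are estimated as before, with $2b^r$ in place of the bound \eqref{count}.

In the other terms $Q\subset\wh R$ and $\ell(R)<\ell(Q)=2^{-j}\ell(\wh R)$ for some $0\le j<r$, and then $R\subset\wh Q$ is automatic. For fixed $j$ their sum is $D_jf=\sum_P\Delta_{\cA(P)}T\phi_P$, where
$$
\cA(P)=\{R:\wh R=P,\ \ell(R)<2^{-j}\ell(P)\},\qquad
\phi_P=\sum_{\substack{Q\subset P\\ \ell(Q)=2^{-j}\ell(P)}}\Delta_Qf.
$$
By \eqref{type}, \eqref{burk}, \eqref{elem} and \eqref{cotype},
$$
\|D_jf\|_q^2\lesssim\sum_P\|T\phi_P\|_q^2\le b^{2(j+1)/q}\fT^2\sum_P\|\phi_P\|_p^2\lesssim b^{2(j+1)/q}\fT^2\|f\|_p^2.
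$$
Hence $\sum_{j<r}\|D_j\|\lesssim b^{r/q}\fT$, and Theorem \ref{t1} is proved.\hfill\qed

\begin{rem}
As in \cite{NTV}, the hypotheses can be localized if the constant is allowed to depend on $N$ and $r$ in an unspecified way. It is enough to test $\chi_QT\chi_Q$ and $\chi_QT^*\chi_Q$, and to assume that
$$
|\La T\chi_Q,\chi_R\Ra_\nu|\le C\mu(Q)^{1/p}\nu(R)^{1/q'},\qquad 2^{-r}\le\ell(R)/\ell(Q)\le2^r.
$$
Indeed, Lemma \ref{lpar} uses only the local tests. The displayed bound gives $\|\Delta_RT\Delta_Qf\|_q\le C\|\Delta_Qf\|_p$ for $Q\in\cN(R)$, and hence \eqref{diag} with $A\le C\|f\|_p$. In the reduction to one cube, $\La T(f\chi_{Q_j}),\chi_{Q_i}\Ra_\nu$ is controlled by the local test if $j=i$. If $j\ne i$, we can replace $f$ by its average over $Q_j$ and use the displayed bound.
\end{rem}

\begin{rem}
For $p<q$ there is a second proof, modeled on the Christ--Kiselev lemma \cite{CK}. It gives only $\|T\|\le C(N,r)\delta^{-1}(\fT+\fT^*)$. However, it applies without change to bilinear forms on functions with values in arbitrary Banach spaces, tested on the functions $x\chi_Q$.

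We work on $\cD_0$, where $\|T\|<\infty$ by \eqref{elem}. Let $\|f\|_p=\|g\|_{q'}=1$, and consider the probability measure
$$
d\lambda=\frac1{1+\delta}\Bigl(\frac{|f|^p}p\,d\mu+\frac{|g|^{q'}}{q'}\,d\nu\Bigr).
$$
By the inequality of arithmetic and geometric means, $\|f\chi_E\|_p\|g\chi_E\|_{q'}\le\lambda(E)^{1+\delta}$. Let $Q$ be the minimal cube with $\lambda(Q)>1/2$. Split $Q_0$ into $Q_0\setminus Q$ and the children of $Q$, and expand $\La Tf,g\Ra_\nu$ accordingly. If $Q$ is a smallest cube, keep it as one piece; its diagonal term is at most $\fT$. All other pieces have $\lambda(E)\le1/2$, so their diagonal terms add up to at most $2^{-\delta}\|T\|$.

In an off-diagonal term one function is supported on a cube $P$ and the other vanishes on $P$. By localization, the first can be replaced by its averages over the $b^r$ descendants of $P$ of order $r$, and then \eqref{elem} applies. Thus
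$$
\|T\|\le2^{-\delta}\|T\|+(b+1)^2b^r(\fT+\fT^*).
$$
\end{rem}

\subsection{Why $T$ is bounded: testing on sets}
For $p=q$ we replace Lemma \ref{lkey} by a variant of the median decomposition of Lerner \cite{Le} and H\"anninen \cite{Ha}. It is important here that the oscillation of $w$ on $G$ is measured only by the block $P_Gw$.

\begin{lm}\label{lmed}
If $\int w\,d\nu=0$, then there is a stopping family $\cG$ such that
$$
\|w\|_p^p\lesssim\sum_R\|\Delta_Rw\|_p^p+\sum_{G\in\cG}\nu(G)^{1-p}\|P_Gw\|_1^p.
$$
\end{lm}

\begin{proof}
We ignore null cubes and start with $G=Q_0$. Given $G$, let $\lambda_G$ be a $\nu$-median on $G$ of the function $\max_{Q\subset G}|\La w\Ra_Q-\La w\Ra_G|\chi_Q$. Let the $\cG$-children of $G$ be the maximal $Q\subset G$ with $|\La w\Ra_Q-\La w\Ra_G|>\lambda_G$. The family $\cG$ is sparse.

The maximal cubes $Q\subset G$ with $|\La w\Ra_Q-\La w\Ra_G|\ge\lambda_G$ carry at least half of $\nu(G)$. None of them is strictly inside a $\cG$-child of $G$, so $\La P_Gw\Ra_Q=\La w\Ra_Q-\La w\Ra_G$ for each of them. Hence $\lambda_G\nu(G)\le2\|P_Gw\|_1$.

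Put $j_G=|\La w\Ra_G-\La w\Ra_{G^{(1)}}|$ for $G\ne Q_0$, and $j_{Q_0}=0$. Then $\sum_Gj_G^p\nu(G)\le\sum_R\|\Delta_Rw\|_p^p$. We have $|P_Gw|\le\lambda_G+j_{G'}$ on a $\cG$-child $G'$ of $G$, and $|P_Gw|\le\lambda_G$ on the rest of $G$. So $|w|\le\sum_G(\lambda_G+j_G)\chi_G$, and \eqref{sparse} completes the proof.
\end{proof}

Let us prove Theorem \ref{t2}. By duality we may assume that $p=q>2$. Put $L=\Pi+D$. By Lemmas \ref{ldec} and \ref{lpar}, $\|U\|\lesssim\fT^*$, and clearly $\|T-T_0\|\le\fT^*$. So $\|T-L\|\lesssim\fT^*\le\fS^*$, and it is enough to estimate $L$.

Testing $T^*$ on the subsets of a cube $G$ where $T\phi$ is positive and where it is negative, we get $\int_G|T\phi|\,d\nu\le2\fS^*\nu(G)^{1/p'}\|\phi\|_p$. Therefore, for any stopping family $\cG$ and any $G\in\cG$,
\begin{equation}\label{weak}
\|P_GL\phi\|_1\le2\int_G|L\phi|\,d\nu\lesssim\fS^*\nu(G)^{1/p'}\|\phi\|_p.
\end{equation}

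If $\wh G\subset Q$, then $P_GT\chi_{\wh G}=P_GT\chi_Q$. So \eqref{cotype} gives
$$
\sum_{G\in\cG:\,\wh G\subset Q}\|P_GT\chi_{\wh G}\|_p^p\lesssim\fT^p\mu(Q),
$$
and by the Carleson Embedding Theorem
\begin{equation}\label{carl}
\sum_{G\in\cG}|\La f\Ra_{\wh G}|^p\|P_GT\chi_{\wh G}\|_p^p\lesssim\fT^p\|f\|_p^p.
\end{equation}

Apply Lemma \ref{lmed} to $w=Lf$. By \eqref{carl} for the family $\cD_0$ and by \eqref{diag}, the first sum in the lemma is $\lesssim(\fT^p+\Lambda(\fT^*)^p)\|f\|_p^p$.

For the second sum put $\cN_G=\bigcup_{R\in\cC(G)}\cN(R)$ and $f_G=\Delta_{\cN_G}f$. We claim that
\begin{equation}\label{claim}
P_GLf=P_GLf_G+\La f\Ra_{\wh G}P_GT\chi_{\wh G}.
\end{equation}
Let $R\in\cC(G)$. Since $\cN(R)\subset\cN_G$, we have $\Delta_RDf=\Delta_RDf_G$. All cubes of $\cN_G$ lie in $\wh G$. Every cube $Q$ with $\wh R\subsetneq Q\subset\wh G$ has the form $\wh{R'}$ with $R\subset R'\subset G$, so it belongs to $\cN(R')\subset\cN_G$. Hence $\La f\Ra_{\wh R}=\La f_G\Ra_{\wh R}+\La f\Ra_{\wh G}$, unless $\mu(\wh R)=0$, in which case $T\chi_{\wh R}=0$. Multiplying by $\Delta_RT\chi_{\wh R}=\Delta_RT\chi_{\wh G}$ and summing over $R\in\cC(G)$, we get \eqref{claim}.

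Estimate the first term of \eqref{claim} by \eqref{weak}, and the second by H\"older's inequality and \eqref{carl}:
$$
\sum_{G\in\cG}\nu(G)^{1-p}\|P_GLf\|_1^p\lesssim(\fS^*)^p\sum_{G\in\cG}\|f_G\|_p^p+\fT^p\|f\|_p^p.
$$
By \eqref{count}, each cube belongs to at most $4(r+1)b^r$ of the families $\cN_G$. So $\sum_G\|f_G\|_p^p\lesssim\Lambda\|f\|_p^p$ by \eqref{cotype}, and Theorem \ref{t2} is proved.\hfill\qed

\subsection{Why $T$ is bounded: arbitrary exponents}
Let us prove Theorem \ref{t3}. In this subsection the constants may also depend on $N$ and $r$.

For independent random signs, $\max_i|y_i|\le\mathbb E|\sum_i\pm y_i|$. Hence $\fM\le\|T\|$, and likewise $\fM^*\le\|T\|$. For the converse, note that by convexity \eqref{M} implies
\begin{equation}\label{M2}
\Bigl\|\max_i|T\phi_i|\Bigr\|_q\le2\fM\Bigl\|\sum_ia_i\chi_{Q_i}\Bigr\|_p\qquad\text{if }|\phi_i|\le a_i\chi_{Q_i}.
\end{equation}
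Since $\fT\le\fM$ and $\fT^*\le\fM^*$, it suffices to estimate $\La Tf,g\Ra_\nu$ for $f$ and $g$ with zero integrals.

We first remove the large jumps of $f$, as in the Davis decomposition \cite{Da}. Let $\cF$ be the principal cubes of $f$, and let $M$ be the dyadic maximal operator for $\mu$. Put
$$
d_Q=\sum_{F\in\cF:\,F^{(1)}=Q}\La f\Ra_F\chi_F,\qquad c_Q=\La d_Q\Ra_Q,\qquad e_Q=d_Q-c_Q\chi_Q,
$$
and $w=f-\sum_Qe_Q$. For $h\ge0$ we have
$$
\sum_Q|c_Q|\int_Qh\,d\mu\le\sum_{F\in\cF}\La|f|\Ra_F\int_FMh\,d\mu .
$$
So by \eqref{sparse} and Doob's inequality, the functions $\sum|c_Q|\chi_Q$, $\sum|e_Q|$ and $w$ have $L^p$ norms $\lesssim\|f\|_p$.

The difference $\Delta_Qw=\Delta_Qf-e_Q$ no longer involves the averages over principal children of $Q$, except through $c_Q$, and $|c_Q|\le\La|f|\Ra_Q$. Hence $|\Delta_Qw|\le6\La|f|\Ra_{\pi_\cF Q}$.

Let $\cK$ be the principal cubes of $w$, and let $\cS=\cF\cup\cK$. For $S\in\cS$ put
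$$
a_S=\La|f|\Ra_{\pi_\cF S}+\La|w|\Ra_{\pi_\cK S}\le\La Mf+Mw\Ra_S.
$$
Applying \eqref{sparse} to $\cF$ and $\cK$ separately, we get $\|\sum_Sa_S\chi_S\|_p\lesssim\|f\|_p$. For $Q\in\cC(S)$ we have $|\La f\Ra_Q|,|\La w\Ra_Q|\le2a_S$ and $|\Delta_Qw|\le6a_S$. Thus $|P_Sw|\le10a_S\chi_S$. By \eqref{M2}, the function
$$
H=\max_{S\in\cS,\ Q\in\cD_0}\max\bigl\{|TP_Sw|,\ a_S|T\chi_S|,\ |c_QT\chi_Q|\bigr\}
$$
satisfies $\|H\|_q\lesssim\fM\|f\|_p$.

Put $f_Q=e_Q+P_Qw$ for $Q\in\cS$, and $f_Q=e_Q$ otherwise. Each $f_Q$ is supported on $Q$ and has zero integral, and
$$
f=\sum_Qf_Q,\qquad\Bigl\|\sum_Q|f_Q|\Bigr\|_p\lesssim\|f\|_p,\qquad|Te_Q|+|Tf_Q|\lesssim H.
$$
On a cube $Q\in\cC(S)$ we have
$$
\sum_{Q'\supset Q}f_{Q'}=e_Q+P_Sw+\bigl(\La w\Ra_S+\La f-w\Ra_Q\bigr)\chi_S,
$$
and the coefficient of $\chi_S$ is at most $6a_S$ in modulus. Apply this with $Q=\wh R$, and add the at most $2b^r$ terms $f_{Q'}$ with $Q'\subsetneq\wh R$ and $\ell(Q')\ge\ell(R)$. We conclude that $\sum_{\ell(Q)\ge\ell(R)}f_Q$ coincides on $\wh R$ with a function $\phi_R$ such that $|T\phi_R|\lesssim H$. The same is true for the sum over $\ell(Q)>\ell(R)$, which differs on $\wh R$ by at most $b^r$ terms.

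Decompose $g=\sum_Rg_R$ in the same way. Since $T^*g_R$ is supported on $\wh R$,
$$
\Bigl|\sum_{\ell(Q)\ge\ell(R)}\La Tf_Q,g_R\Ra_\nu\Bigr|=\Bigl|\sum_R\La T\phi_R,g_R\Ra_\nu\Bigr|\lesssim\int H\sum_R|g_R|\,d\nu .
$$
This is $\lesssim\fM\|f\|_p\|g\|_{q'}$. By symmetry, the sum over $\ell(Q)<\ell(R)$ is $\lesssim\fM^*\|f\|_p\|g\|_{q'}$.\hfill\qed

\section{Examples: proof of Theorem \ref{t4}}

The upper bounds are given by Theorem \ref{t1}. The first two examples are Haar multipliers on $\R$. Placing the measures on a coordinate axis turns them into well localized operators in $\R^N$ of radius $0$, and hence of every radius.

\subsection{Near the diagonal}\label{ex1}
We use the Lebesgue measure and a Cantor measure, as Lai and Treil \cite{LT} did for paraproducts. Let $2\le p\le q$ and $n\ge1$.

Let $\mathcal I_0=\{[0,1)\}$, and let $\mathcal I_{k+1}$ consist of the first and third quarters of the intervals of $\mathcal I_k$. The union $\Omega_k$ of the intervals of $\mathcal I_k$ has length $2^{-k}$. Take $u=1$ and $v=2^n\chi_{\Omega_n}$. For $I\in\mathcal I_k$ with $k<n$, we have $|I|=4^{-k}$ and $\nu(I)=2^{-k}$. The function $H_I=\chi_{I_+}-\chi_{I_-}$ has zero integral for both measures.

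Put $\alpha_I=|I|^{1/p}\nu(I)^{-1/q}\le1$ for these intervals, and $\alpha_I=0$ for the others. Then
$$
T^\alpha f=\sum_{k<n}\sum_{I\in\mathcal I_k}\bigl(f,|I|^{-1/p'}H_I\bigr)\,\nu(I)^{-1/q}H_I.
$$
When we test on a dyadic interval $J$, only the intervals $I\supsetneq J$ contribute. Along them both $|I|$ and $\nu(I)$ grow geometrically, so
\begin{align*}
\|T^\alpha\chi_J\|_{L^q(v)}&\le\sum_{I\supsetneq J}|J|\,|I|^{-1/p'}\lesssim|J|^{1/p},\\
\|T^\alpha(\chi_Jv)\|_{L^{p'}}&\le\sum_{I\supsetneq J}\nu(J)\nu(I)^{-1/q}\lesssim\nu(J)^{1/q'}.
\end{align*}
Replace $\chi_J$ in the first line by $\chi_E$, where $E\subset J$. The intervals $I\subset J$ of $\mathcal I_k$ then add at most $(\sum|I|)^{1/p}$ to the norm, and these bounds decrease geometrically in $k$. Thus $\fS+\fT^*\lesssim1$.

Let $\rho_k=\sum_{I\in\mathcal I_k}H_I$ and $f=\sum_{k<n}2^{k/p}\rho_k$. Then $|f|^p\lesssim\sum_{k<n}2^k\chi_{\Omega_k}$, so $\|f\|_{L^p}\lesssim n^{1/p}$. On the other hand, $T^\alpha f=\sum_{k<n}2^{-k\delta}\rho_k$, and the functions $\rho_k$ are orthonormal for the probability measure $\nu$. If $(n-1)\delta\le1$, we get $\|T^\alpha f\|_{L^q(v)}\ge\sqrt n/2$, and therefore
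$$
\|T^\alpha\|_{L^p\to L^q(v)}\gtrsim n^{1/2-1/p}.
$$

For $2\le p<q$, the choice $n=\lceil1/\delta\rceil$ proves statement (2). The case $p<q\le2$ follows by duality. For $p<2<q$ we have $\delta^{-|1/p-1/2|}\le2$, and trivially $K\ge1/2$.

For $p=q>2$, put the $n$th example on $[n,n+1)$, for all $n\ge1$. The resulting Haar multiplier is unbounded and has $\fS+\fT^*<\infty$. Its adjoint gives the example for $p=q<2$.

\subsection{The case $q<p$}\label{ex2}
Now $\delta<0$. Let $u=v=1$, let $\alpha_I=k^\delta$ for $I=I_k=[k-1,k)$, $k\ge1$, and let $\alpha_I=0$ otherwise. For any simple set $E$,
$$
\|T^\alpha\chi_E\|_q^q\le\sum_kk^{q\delta}|E\cap I_k|\le\int_0^{|E|}x^{q\delta}\,dx=\frac pq|E|^{q/p}.
$$
The same computation applies to the pair $(q',p')$, so $\fS+\fS^*<\infty$. Boundedness of $T^\alpha$ would make $(k^\delta)$ a multiplier from $\ell^p$ to $\ell^q$. This is false, since $(k^\delta)\notin\ell^{1/|\delta|}$. Statement (3) is proved.

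\subsection{Dependence on $N$ and $r$}
By duality we may assume that $q\ge\max\{p,p'\}$. Call one child of each cube heavy and the other $b-1$ children light. Define $\mu=\nu$ by giving mass one to $Q_0=[0,1)^N$, and letting each cube pass the fraction $\varepsilon$ of its mass to each light child and the rest to the heavy one. Stop at generation $2r+1$, and spread the mass uniformly inside the cubes of this last generation.

For a cube $Q$ of the construction, let $Q^\circ$ be the cube of the last generation reached from $Q$ through heavy children. Different light cubes have different $Q^\circ$. For a light cube $Q$, the function $\psi_Q=\chi_Q-\varepsilon\chi_{Q^{(1)}}$ is a $\mu$-Haar function on $Q^{(1)}$. If $1<s<\infty$ and $\varepsilon\to0$, then both $\mu(Q)^{-1/s}\chi_Q$ and, for light $Q$, $\mu(Q)^{-1/s}\psi_Q$ are equal to
\begin{equation}\label{asym}
\mu(Q^\circ)^{-1/s}\chi_{Q^\circ}+o(1)\quad\text{in }L^s(\mu).
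\end{equation}

Fix $0\le k\le r$ and a cube $P$ with $P^{(k)}=Q_0$. Let $X$ be the set of light cubes $Q\subset P$ with $Q^{(r+1)}=Q_0$. Let $Y$ be the set of light cubes $Q$ with $P\subset Q^{(r+1)}\subset Q_0$. Then
$$
\#X=(b-1)b^{r-k},\qquad\#Y=(k+1)(b-1)b^r.
$$
Define $Tf=\La f,\xi\Ra_\mu\,\eta$, where
$$
\xi=\sum_{Q\in X}\mu(Q)^{-1/p'}\psi_Q,\qquad\eta=\sum_{Q\in Y}\mu(Q)^{-1/q}\psi_Q.
$$
If $Th_R^\mu\ne0$, then $R^{(r)}=Q_0\supset\operatorname{supp}\eta$. If $T^*h_R^\nu\ne0$, then $R^{(r)}\supset P\supset\operatorname{supp}\xi$. So $T$ is well localized with radius $r$.

By \eqref{asym}, $\|\xi\|_{p'}\to(\#X)^{1/p'}$ and $\|\eta\|_q\to(\#Y)^{1/q}$. It also gives
$$
\int_Q|\xi|\,d\mu\le(1+o(1))\mu(Q)^{1/p},\qquad\int_Q|\eta|\,d\mu\le(1+o(1))\mu(Q)^{1/q'}
$$
for the cubes of the construction. These bounds extend to all cubes, because $\xi$ and $\eta$ are supported on $Q_0$ and constant on the cubes of the last generation. For small $\varepsilon$ we get $\fS\le2\|\eta\|_q$ and $\fS^*\le2\|\xi\|_{p'}$, while $\|T\|=\|\xi\|_{p'}\|\eta\|_q$. Hence
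$$
\Bigl(\frac{\|T\|}{\fS+\fS^*}\Bigr)^q\gtrsim\min\bigl\{b^{(r+1-k)q/p'},\ (k+1)b^{r+1}\bigr\}.
$$

Take $k=\lfloor(r+1)(1-p'/q)/2\rfloor$. Then $(r+1-k)q/p'\ge r+1+k$ and $b^k\ge k+1$, so the minimum equals $(k+1)b^{r+1}$. This is $\Lambda$ if $q=p'$, and it is at least $(1-p'/q)\Lambda/2$ if $q>p'$. Statement (1) is proved.\hfill\qed

\end{document}
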